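\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\exc}{exc}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Traffic flow densities under minimum-hop routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an inhomogeneous Poisson network with links of bounded range, in which traffic is sent to a common sink along paths with the fewest hops. The intensity is of order one and may be arbitrarily close to the percolation threshold. Hirsch, Jahnel, Keeler and Patterson conjectured that minimum-hop routing satisfies their sub-ballisticity and link-density conditions, and that their traffic formula needs only a correction for dead ends. For unrestricted shortest paths we show, in every dimension, that sub-ballisticity holds if and only if the intensity is radial. We compute the traffic through microscopic windows as an integral along refracted rays, which reduces to the conjectured formula in the radial case. In the plane we prove the link-density condition by identifying the local limit of the routing tree. The main step is the existence of Busemann limits for the hop distance on the two-dimensional Gilbert graph, where geodesics are not unique and can cross without meeting.
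\end{abstract}
\maketitle

\section{Introduction and main results}

In a multi-hop wireless network each node reaches only the nodes within a fixed range, and messages are commonly delivered along paths with the fewest hops. How much traffic does this send through a given place? Hirsch, Jahnel, Keeler and Patterson~\cite{HJKP} answered this question for routing schemes, or \emph{navigations}, that satisfy two conditions. \emph{Sub-ballisticity} asks that all routes stay close to straight lines. The \emph{link-density condition} asks that the expected number of links through a small surface, per unit area, converge. They verified both for a local rule, the directed spanning tree. In~\cite[Section 1.4]{HJKP} they conjectured that both hold for minimum-hop navigations of bounded range, and that their formula then needs just one more factor, accounting for dead ends. The difficulty is that the next hop of a node now depends on the whole network.

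We treat these conjectures for ordinary shortest-path routing, at all supercritical intensities. Theorem~\ref{routeThm} decides when sub-ballisticity holds, and Theorem~\ref{trafficThm} gives the traffic formula, both in all dimensions. Theorems~\ref{buseThm} and~\ref{linkThm} establish the link-density condition in the plane. The navigation proposed in~\cite{HJKP} carries the further restriction that every hop approach the sink. Section~\ref{progSec} says what we can and cannot prove for that variant.

\subsection{Minimum-hop networks}
Let $d\ge2$. We write $B_r(x)$ for the closed ball, $B_r=B_r(o)$, $\hat x=x/|x|$, and $\nu_{d-1}$ for surface measure. The \emph{Gilbert graph} on a locally finite set of nodes in $\R^d$ links any two nodes at distance at most $1$. Its graph distance is $\rho$, its shortest paths are called \emph{geodesics}, and $\CC$ is the set of nodes in infinite components.

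Let $X^{[a]}$ be a Poisson process of constant intensity $a$, and let $\la_c$ be the critical intensity. For $a>\la_c$, let $\theta(a)$ be the probability that $o$ lies in an infinite component of $X^{[a]}\cup\{o\}$. Let $\tau(a)$ be the time constant~\cite{YCG}, so that $\rho(y,z)\approx\tau(a)|y-z|$ for distant $y,z\in\CC$. The function $\tau$ is continuous and strictly decreasing, see Lemma~\ref{homLem}.

Fix $\la_c<\la_{\min}<\la_{\max}<\infty$ and $\la:\R^d\to[\la_{\min},\la_{\max}]$, and put $n=\tau\circ\la$. We assume throughout that at least one of $\la$ and $n$ is Lipschitz. The nodes form a Poisson process $X^{(s)}$ with intensity $\la(\cdot/s)$, and we write $\CC_s$ for its set $\CC$. A node $y$ generates traffic at rate $\mu(y/s)$, where $\mu\ge0$ is continuous and compactly supported. The sink $o_s$ is the node of $\CC_s$ nearest to $o$. Thus the sources are confined to a bounded domain but, unlike in~\cite{HJKP}, the relays are not.

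\begin{definition}
A \emph{minimum-hop navigation} measurably assigns to each node $y\ne o_s$ connected to $o_s$ a neighbor $\A(y)$ with $\rho(\A(y),o_s)=\rho(y,o_s)-1$. For all other nodes, $\A(y)=y$. The \emph{trajectory} $\Gamma(y)$ is the polygonal line through $y,\A(y),\A^2(y),\dots$.
\end{definition}

A family of events holds \emph{with overwhelming probability} (w.o.p.) as $s\to\infty$ if the complements have probability $O(s^{-k})$ for every $k$.

\subsection{Sub-ballisticity}
The function $n$ acts as an index of refraction. Let $\dist(x,x')$ be the infimum of $\int n\,\mathrm dl$ over curves from $x$ to $x'$, and let $U(x)=\dist(x,o)$. Curves attaining the infimum are called \emph{minimizers}. A function is \emph{radial} if it depends only on $|x|$.

\begin{theorem}\label{routeThm}
Let $\eps,R>0$ and consider any minimum-hop navigation.
\begin{enumerate}
\item W.o.p., $|\rho(y,z)-s\dist(y/s,z/s)|\le s^{2/3+\eps}$ for all $y,z\in\CC_s\cap B_{Rs}$.
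\item If $\la$ is radial, then w.o.p., for every node $y\in B_{Rs}$, the trajectory $\Gamma(y)$ stays within $s^{5/6+\eps}$ of the segment $[y,o]$. If $\la$ is constant, $5/6$ can be replaced by $3/4$.
\item If $\la$ is not radial, there are $x\ne o$ and $\delta>0$ such that w.o.p., for every $y\in\CC_s\cap B_{\delta s}(sx)$, the trajectory $\Gamma(y)$ reaches distance $\delta s$ from the line $\R y$.
\end{enumerate}
\end{theorem}

So condition (R2) of~\cite{HJKP} holds for sources in all bounded domains exactly when $\la$ is radial. The optical picture of routing goes back to Jacquet~\cite{J}, who considered very dense networks. A conformal limit for power-weighted shortest paths is proved in~\cite{HDH}. At bounded mean degree, de Lima and Valesin~\cite{dLV} obtained moderate deviations and bounds on geodesics for constant intensity, and Dubin, Gorski and Michelen~\cite{DGM} found the Gromov--Hausdorff limit for uniform points on a manifold.

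\subsection{Traffic flow densities}
Assume now that $n$ is $C^\infty$ or radial. Let $t\mapsto\psi(t,\xi)$ be the locally minimizing curve that leaves $o$ in direction $\xi\in\partial B_1$, parametrized by $\dist$-length. It is a minimizer up to its cut time $t_c(\xi)\in(0,\infty]$. In the radial case we take the half-line, and $t_c=\infty$. The map $\psi$ is a $C^1$ diffeomorphism from $\{0<t<t_c(\xi)\}$ onto an open set $\Omega$ of full measure, and we write Lebesgue measure on $\Omega$ as $J(t,\xi)\,\mathrm dt\,\nu_{d-1}(\mathrm d\xi)$. The direction of travel is
\[e(x)=-\nabla U(x)/n(x).\]

As in~\cite{HJKP}, we observe the traffic through the spherical cap $I_s(x)=B_{g(s)}(sx)\cap\partial B_{s|x|}$, where $g(s)\to\infty$ and $g(s)=o(s)$. Each trajectory is counted once, even if it backtracks:
\[\Phi_s(x)=\sum_{y\in X^{(s)}:\ \Gamma(y)\cap I_s(x)\ne\emptyset}\mu(y/s).\]

\begin{theorem}\label{trafficThm}
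Let $n$ be $C^\infty$ or radial, and put $f=\la\,\theta(\la)\,\mu$. Let $x=\psi(t_0,\xi_0)\in\Omega$ satisfy $\langle e(x),\hat x\rangle\ne0$. Suppose that $g(s)\ge s^{5/6+\eps}$ for some $\eps>0$, or that $\la$ is constant and $g(s)\ge s^{3/4+\eps}$. Then, for any minimum-hop navigation,
\begin{equation}\label{mainEq}
\lim_{s\to\infty}\frac{\Phi_s(x)}{s\,\nu_{d-1}(I_s(x))}
=\sigma(x):=\frac{|\langle e(x),\hat x\rangle|}{n(x)J(t_0,\xi_0)}\int_{t_0}^{t_c(\xi_0)}f(\psi(t,\xi_0))J(t,\xi_0)\,\mathrm dt
\end{equation}
in $L^1$. If $\la$ is radial, then for every $x\ne o$,
\begin{equation}\label{radEq}
\sigma(x)=|x|^{1-d}\int_{|x|}^\infty\la(r\hat x)\,\theta(\la(r\hat x))\,\mu(r\hat x)\,r^{d-1}\,\mathrm dr.
\end{equation}
\end{theorem}

Formula~\eqref{radEq} is the one predicted in~\cite{HJKP}, with $\theta$ as the factor for dead ends. In general, the traffic at $x$ is collected along a curved ray, up to the point where another ray becomes cheaper. The ratio of Jacobians accounts for focusing, so a dense region acts as a lens. Up to the cosine, $\sigma$ is a transport density in the sense of Monge's problem, compare~\cite{FM}.

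\subsection{Link densities in the plane}
The link density is a microscopic quantity. It depends on which neighbors of a node are exactly one hop closer to a remote sink, and no estimate like Theorem~\ref{routeThm}(i) can decide this. The next result does. For a unit vector $e$, an \emph{$e$-ray} is an infinite geodesic $(\gamma_0,\gamma_1,\dots)$ with $\hat\gamma_k\to e$. We write $z\to\infty e$ if $z\in\CC$, $|z|\to\infty$ and $\hat z\to e$.

\begin{theorem}\label{buseThm}
Let $d=2$ and $a>\la_c$, and fix a unit vector $e$. Almost surely, $X^{[a]}$ has the following properties.
\begin{enumerate}
\item Every node of $\CC$ starts an $e$-ray, and any two $e$-rays share infinitely many nodes.
\item The limit $b_e(y,y')=\lim_{z\to\infty e}(\rho(y,z)-\rho(y',z))$ exists for all $y,y'\in\CC$.
\item For $y\in\CC$, let $\A_e(y)$ be the nearest neighbor $y'$ with $b_e(y,y')=1$. All trajectories of $\A_e$ in $\CC$ coalesce, and each node lies on only finitely many of them.
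\end{enumerate}
\end{theorem}

Such statements are the aim of Newman's program~\cite{N} in planar first-passage percolation, see~\cite{LN,HN,DH,AH}. Those arguments use that geodesics are unique and that crossing geodesics share a node. Both properties fail here. We use the topology of the plane only to show that the difference in (ii) eventually oscillates by at most $2$. The remaining oscillation is removed by a counting argument for the last node that is common to all $e$-rays from a given node.

Put $\A_e(y)=y$ for $y\notin\CC$, and let $\Xi_s(x)$ be the set of nodes $y\in X^{(s)}$ whose link $[y,\A(y)]$ meets $I_s(x)$. The following theorem needs only our standing assumption on $\la$.

\begin{theorem}\label{linkThm}
Let $d=2$, and let $\A(y)$ be the nearest of the neighbors that are one hop closer to the sink. Let $U$ be differentiable at $x\ne o$. This holds for almost every $x$, and for every $x\neq o$ if $\la$ is radial.
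\begin{enumerate}
\item If $w_s/s\to x$, then $(X^{(s)},\A)$, shifted by $-w_s$, can be coupled with $(X^{[\la(x)]},\A_{e(x)})$ so that they agree on any fixed ball with probability tending to one.
\item The link-density condition holds at $x$: with $\A_{e(x)}(o)$ computed in $X^{[\la(x)]}\cup\{o\}$,
\[\lim_{s\to\infty}\frac{\E\#\Xi_s(x)}{\nu_1(I_s(x))}=\la_\A(x):=\la(x)\,\E|\langle\A_{e(x)}(o),\hat x\rangle|\in(0,\infty).\]
\end{enumerate}
\end{theorem}

Under the hypotheses of both Theorems~\ref{trafficThm} and~\ref{linkThm}, the traffic per link therefore satisfies
\[s^{-1}\Phi_s(x)/\E\#\Xi_s(x)\longrightarrow\la_\A(x)^{-1}\sigma(x)\quad\text{in }L^1.\]
This average of order $s$ says little about a typical link. By Theorems~\ref{buseThm}(iii) and~\ref{linkThm}(i), the number of trajectories through a typical node near $sx$ has a finite limit in law. Almost all of the traffic is thus carried by a vanishing fraction of the links.

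\subsection{Navigations with positive progress, and open problems}\label{progSec}
Add $o$ as a node, and call a path to $o$ \emph{admissible} if every hop decreases the Euclidean distance to $o$. The navigation in~\cite[Section 1.4]{HJKP} follows admissible paths with the fewest hops. This restriction does not prevent refraction, so the sub-ballisticity conjecture also fails in its literal form.

\begin{proposition}\label{progProp}
For every $a>\la_c$ there are a smooth bounded $\la\ge a$ and $\delta>0$ with the following property. For large $s$, with probability at least $1/3$, some node $y\in B_{2s}$ has an admissible path, and all its shortest admissible paths reach distance $\delta s$ from the line $\R y$.
\end{proposition}

We do not prove the positive statements for this restricted navigation, whose local metric need not be isotropic. Nor do we obtain Theorems~\ref{buseThm} and~\ref{linkThm} for $d\ge3$. Smoothness in Theorem~\ref{trafficThm} is imposed on $n$ rather than on $\la$ because we do not know whether $\tau$ is smooth. Finally, the exponents are not expected to be sharp; see~\cite{BSS,AB} for improvements in related isotropic models.

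\section{Proofs of Theorems \ref{routeThm} and \ref{trafficThm}}

Constants $c,C>0$ may change from line to line. Statements holding w.o.p.\ are uniform in $a\in[\la_{\min},\la_{\max}]$, in the center $w\in\R^d$ and in the indicated range of $s$. They survive union bounds over polynomially many events. We often use that a geodesic has at most two nodes in any set of diameter at most $1$.

We first state three auxiliary results, whose proofs are in Section~\ref{auxSec}. A node $y$ is \emph{$\ell$-long} if it is connected to a node outside $B_\ell(y)$.

\begin{lemma}\label{connLem}
Let $0<\eps<1$ and $\ell=r^\eps$. Consider $X^{[a]}$, or $X^{(s)}$ with $s\ge r$. W.o.p.\ as $r\to\infty$,
\begin{enumerate}
\item every ball of radius $\ell$ centered in $B_{r^2}(w)$ meets $\CC$,
\item every $\ell$-long node in $B_{r^2}(w)$ belongs to $\CC$,
\item $\rho(y,z)\le C\ell^{d-1}(\ell+|y-z|)$ for all $y,z\in\CC\cap B_{r^2}(w)$.
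\end{enumerate}
\end{lemma}

\begin{lemma}\label{homLem}
Let $\eps>0$ and consider $X^{[a]}$. W.o.p.\ as $r\to\infty$,
\[\big|\rho(y,z)-\tau(a)|y-z|\big|\le r^{1/2+\eps}\quad\text{for all }y,z\in\CC\cap B_r.\]
Moreover, $\tau>1$ is strictly decreasing, and H\"older continuous on $[\la_{\min},\la_{\max}]$ of every order less than $1$.
\end{lemma}

In particular, $\la$ is uniformly continuous and $n$ is H\"older of every order less than $1$. Given an integer $L\ge10$, the \emph{blocks} of a path $(y_0,\dots,y_m)$ are its pieces $(y_i,\dots,y_{i+L})$ with $i\in L\Z$. A block is \emph{slack} if $|y_{i+L}-y_i|\le L-4$.

\begin{lemma}\label{slackLem}
There is $L\ge10$ such that w.o.p.\ as $m\to\infty$, every self-avoiding path in $X^{[a]}$ that starts in $B_m$ and has $m$ hops has at most $m/(10L)$ blocks that are not slack.
\end{lemma}

For a slack block, divide $[y_i,y_{i+L}]$ into $L-3$ equal parts, and choose one point within $1/(2L)$ of each of the $L-4$ division points. We call such a set a \emph{shortcut}. Since $\frac{L-4}{L-3}+\frac1L<1$, it joins $y_i$ to $y_{i+L}$ in $L-3$ hops. A Poisson process of constant intensity on a ball of radius $2L$, centered within distance $1$ of $y_i$, equals a shortcut with a probability bounded below in terms of $d$, $L$ and the intensity.

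\subsection{Proof of Theorem \ref{routeThm}}
We begin with a local form of part (i), which is needed at all scales in Section~\ref{planeSec}.

\begin{lemma}\label{locLem}
Let $0<\eps<1/2$. W.o.p.\ as $r\to\infty$, uniformly in $s\ge r$,
\[\big|\rho(y,z)-n(w/s)|y-z|\big|\le r^{1/2+\eps}+Cr(r/s)^{1-\eps}\quad\text{for all }y,z\in\CC_s\cap B_r(w).\]
\end{lemma}
\begin{proof}
Put $K=3\tau(\la_{\min})+2$, and let $a_-\le a_+$ be the extreme values of $\la(\cdot/s)$ on $B_{Kr}(w)$. Then $|\tau(a_\pm)-n(w/s)|\le C(r/s)^{1-\eps}$. Couple the processes so that $X^{[a_-]}\subset X^{(s)}\subset X^{[a_+]}$ on this ball. Apply Lemma~\ref{connLem} with $\ell=r^{1/(2d)}$ to all three, and Lemma~\ref{homLem} with $\eps/2$ on $B_{2r}(w)$ to the homogeneous ones.

There are nodes $y',z'$ in the infinite component of $X^{[a_-]}$ within distance $\ell$ of $y,z$. In $X^{(s)}$ they are reached from $y,z$ in at most $C\ell^d=C\sqrt r$ hops. A geodesic of $X^{[a_-]}$ between them has too few hops to leave $B_{Kr}(w)$, so it is a path in $X^{(s)}$. This gives the upper bound. It follows that a geodesic of $X^{(s)}$ from $y$ to $z$ stays in $B_{Kr}(w)$, so it is a path in $X^{[a_+]}$. Its endpoints are $\ell$-long there, and hence belong to the infinite component. This gives the lower bound.
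\end{proof}

\begin{proof}[Proof of Theorem \ref{routeThm}]
\textbf{Part (i):} Apply Lemma~\ref{locLem} with $r=s^{2/3}$ at all $w\in\Z^d\cap B_{2R's}$, where $R'$ is a large constant. For $y,z\in\CC_s\cap B_{R's}$ with $|y-z|\le r/2$, both $\rho(y,z)$ and $s\dist(y/s,z/s)$ are then within $Cs^{1/3+\eps}$ of $n(y/s)|y-z|$.

Now let $y,z\in\CC_s\cap B_{Rs}$. Cut the dilated minimizer between them into $O(s^{1/3})$ pieces of Euclidean length at most $r/4$. By Lemma~\ref{connLem}, we can move each cut point by at most $s^\eps$ to a node of $\CC_s$. Summing over the pieces gives $\rho(y,z)\le s\dist(y/s,z/s)+Cs^{2/3+\eps}$. In particular, a geodesic from $y$ to $z$ stays in $B_{R's}$. Cutting it into $O(s^{1/3})$ pieces of at most $r/2$ hops gives the reverse inequality. Since $\eps$ is arbitrary, (i) follows.

Define the \emph{excess} $\exc(y,v)=\dist(y,v)+U(v)-U(y)\ge0$. Trajectories are geodesics, and $|o_s|\le s^\eps$ w.o.p. Hence, by (i) with a larger $R$, w.o.p.
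\begin{equation}\label{excEq}
\exc(y/s,v/s)\le\eta_s\quad\text{for all }y\in\CC_s\cap B_{Rs}\text{ and }v\in\Gamma(y),
\end{equation}
where $\eta_s=s^{-1/3+\eps}$. For constant $\la$, Lemma~\ref{homLem} allows $\eta_s=s^{-1/2+\eps}$.

\textbf{Part (ii):} Let $V(x)=\int_0^{|x|}n(t\hat x)\,\mathrm dt$. If $n$ is radial, then along any curve $\omega$ from $y$ to $o$, parametrized by Euclidean length,
\[\int n\,\mathrm dl-V(y)=\int n\Big(1+\frac{\mathrm d|\omega|}{\mathrm dl}\Big)\mathrm dl\ge\operatorname{length}(\omega)-|y|,\]
because $n\ge1$. Thus $U=V$ and $|y-v|+|v|-|y|\le\exc(y,v)$. For $|y|\le R$ and $\exc(y,v)\le\eta_s$, this puts $v$ within $C\sqrt{\eta_s}$ of $[y,o]$. Now use~\eqref{excEq}, and note that nodes outside $\CC_s$ have trivial trajectories.

\textbf{Part (iii):} Always $U\le V$, and $|\nabla U|\le n$ wherever the Lipschitz function $U$ is differentiable. If $U=V$, then the radial derivative of $U$ equals $n$, so its tangential derivatives vanish almost everywhere. Then $U$ is radial, hence so is $n$, and so is $\la$ because $\tau$ is injective. We may therefore choose $x$ with $U(x)<V(x)$.

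Suppose that there is no $\delta$ for which the events used for~\eqref{excEq} imply the assertion for all large $s$. Then we find $s_k\to\infty$, configurations in these events, and nodes $y_k\in\CC_{s_k}$ with $y_k/s_k\to x$, whose trajectories stay within $o(s_k)$ of $\R x$. Parametrize the trajectories by hops and rescale by $s_k$. They are $1$-Lipschitz, and by (i) a subsequence converges to a minimizer from $x$ to $o$. This minimizer lies in $\R x$, so its length is at least $V(x)>U(x)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{trafficThm}}
Put $\kappa=g(s)/s$, so that $\sqrt{\eta_s}=o(\kappa)$. We will enclose the sources contributing to $\Phi_s(x)$ between deterministic sets, and then apply the following law of large numbers.

\begin{lemma}\label{llnLem}
The function $f$ is continuous. If $W_s\subset\R^d$ are Borel sets of volume $O(\kappa^{d-1})$, then
\[\E\Big|\sum_{y\in\CC_s\cap sW_s}\mu(y/s)-s^d\int_{W_s}f\Big|=o(s^d\kappa^{d-1}).\]
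\end{lemma}
\begin{proof}
If an added node is $\ell$-long, then one of its neighbors is $(\ell-1)$-long without it. By Lemma~\ref{connLem}(ii), the probability that an added node is $\ell$-long but has a finite component is therefore at most some $p_\ell\to0$. This bound is uniform for $X^{[a]}$, and for $X^{(s)}$ with $s\ge\ell^2$. In particular, $\theta$ is the uniform limit of the continuous functions $\theta_\ell(a)=\P(o\text{ is $\ell$-long in }X^{[a]}\cup\{o\})$.

Fix $\ell$ and replace $\CC_s$ by the set of $\ell$-long nodes. By the Mecke formula this changes the sum by $O(p_\ell s^d\kappa^{d-1})$ in $L^1$. Being $\ell$-long depends only on a ball of radius $\ell+1$. So the new sum has mean $s^d\int_{W_s}\la\theta_\ell(\la)\mu+o(s^d\kappa^{d-1})$ and variance at most $C_\ell s^d\kappa^{d-1}$. Let $s\to\infty$ and then $\ell\to\infty$.
\end{proof}

On $\Omega$, the inverse of $\psi$ is $(U,\xi)$. Here $U$ is $C^1$ with $|\nabla U|=n$, and $\xi$ is smooth and constant along the integral curves of $e$.

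\begin{lemma}\label{coordLem}
Let $K\subset\Omega$ be compact. If $y\in K$, $U(v)\ge t_0/2$ and $\exc(y,v)$ is small enough, then $v\in\Omega$ and $|\xi(v)-\xi(y)|\le C_K\sqrt{\exc(y,v)}$.
\end{lemma}
\begin{proof}
Follow a minimizer $\omega$ from $y$ to $v$, and then one from $v$ to $o$. Points of $\Omega$ have unique minimizers to $o$. By compactness, the combined curve is therefore uniformly close to the minimizer from $y$ when the excess is small. Since $U\ge t_0/2-\exc(y,v)$ on $\omega$, the curve $\omega$ stays in a fixed compact subset of $\Omega$. Writing $\dot\omega$ for its unit tangent,
\[\exc(y,v)=\int\big(n+\langle\nabla U,\dot\omega\rangle\big)\,\mathrm dl=\frac12\int n\,|\dot\omega-e|^2\,\mathrm dl.\]
The derivative of $\xi$ along $\omega$ is at most $C|\dot\omega-e|$, so the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trafficThm}]
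Choose $R$ so that $B_R$ contains the support of $\mu$. As $\Phi_s(x)\le C\#(X^{(s)}\cap B_{Rs})$, we may work on the event~\eqref{excEq}. We consider only sources in $\CC_s\cap B_{Rs}$, and divide all positions by $s$.

Since $\langle e(x),\hat x\rangle\ne0$, the restriction of $\xi$ to $\partial B_{|x|}$ is a diffeomorphism near $x$. Put $A_h=\xi(B_h(x)\cap\partial B_{|x|})$. Euclidean length along $\psi(\cdot,\xi)$ is $\mathrm dt/n$, so the area element orthogonal to $e$ is $nJ\,\nu_{d-1}(\mathrm d\xi)$. Therefore
\begin{equation}\label{areaEq}
\lim_{h\to0}\frac{\nu_{d-1}(A_h)}{\nu_{d-1}(B_h(x)\cap\partial B_{|x|})}=\frac{|\langle e(x),\hat x\rangle|}{n(x)J(t_0,\xi_0)}.
\end{equation}
Fix a small $\delta>0$ and write $t_c=t_c(\xi_0)$. Let $t_1=t_c-\delta$ if $t_c<\infty$. Otherwise let $t_1=t_0+1+\max_{B_R}U$. Define
\[W_s^-=\psi\big([t_0+\delta,t_1]\times A_{(1-\delta)\kappa}\big),\qquad W_s^+=\psi\big([t_0-\delta,t_1]\times A_{(1+\delta)\kappa}\big).\]
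For large $s$, both lie in a fixed compact subset of $\Omega$.

\textbf{Lower bound:} Let $y\in W_s^-$ be a source. Its trajectory has a piece on which $U$ runs from $t_0+\delta$ to $t_0-\delta$ and stays between these values. By Lemma~\ref{coordLem}, $\xi=\xi(y)+o(\kappa)$ on this piece. By transversality its ends lie on opposite sides of $\partial B_{|x|}$. So it meets the sphere near $x$, at a point whose $\xi$-coordinate is in $A_\kappa$. This point belongs to the cap.

\textbf{Upper bound:} Suppose that the trajectory of a source $y$ meets the cap at $v$. As $s\to\infty$, any limit point $y_\infty$ of such sources has $\exc(y_\infty,x)=0$. Thus $x$ is on a minimizer from $o$ to $y_\infty$, that is, $y_\infty=\psi(t,\xi_0)$ with $t_0\le t\le t_c$. If $U(y)\le t_1$, then for large $s$ Lemma~\ref{coordLem} applies and gives $y\in W_s^+$.

It remains to consider $U(y)>t_1$. Then $t_c<\infty$ and $n$ is smooth. Fix $\delta_1>0$, independently of $\delta$, such that the closed $\dist$-ball of radius $2\delta_1$ about $x$ lies in $\Omega$ and in a geodesically convex neighborhood of $x$. Let $v'$ be the point at distance $\delta_1$ from $v$ on a minimizer from $v$ to $y$. The triangle inequality gives $\exc(v',v)\le\exc(y,v)\le\eta_s$. By Lemma~\ref{coordLem}, the points $v$ and $v'$ are within $C\kappa$ of $\psi(t_0,\xi_0)$ and $\psi(t_0+\delta_1,\xi_0)$. Short minimizers depend smoothly on their endpoints, and the geodesic flow is smooth. Hence $y$ is within $C\kappa$ of $\psi([t_c-2\delta,t_c+\delta],\xi_0)$. This neighborhood has volume at most $C\delta\kappa^{d-1}$ for large $s$, with $C$ independent of $\delta$.

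Apply Lemma~\ref{llnLem} to this neighborhood and to $W_s^\pm$, and integrate in the coordinates $(t,\xi)$. Using~\eqref{areaEq}, we obtain~\eqref{mainEq} by letting $s\to\infty$ and then $\delta\to0$. In the radial case $e(x)=-\hat x$, $\mathrm dt=n\,\mathrm dr$ and $J=r^{d-1}/n$, which gives~\eqref{radEq}.
\end{proof}

\section{Proofs of Theorems \ref{buseThm} and \ref{linkThm}}\label{planeSec}

We need to know that a geodesic keeps its direction across all scales. The argument is that of~\cite{N,HN}, with an additional term for the inhomogeneity. For $X^{[a]}$ we read $s=\infty$ and $n=\tau(a)$.

\begin{lemma}\label{straightLem}
W.o.p.\ as $k_0\to\infty$, uniformly in $s$, the following holds for every geodesic $(y_0,y_1,\dots)$ starting in $\CC\cap B_{k_0}(w)$. If $u_k$ is the direction of $y_k-y_0$, then for all its indices $k_0\le k\le k'\le s/3$,
\[\big|n(w/s)|y_k-y_0|-k\big|\le Ck\big(k^{-1/3}+(k/s)^{1/2}\big),\qquad|u_k-u_{k'}|\le C\big(k^{-1/6}+(k'/s)^{1/4}\big).\]
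\end{lemma}
\begin{proof}
Apply Lemma~\ref{homLem} or~\ref{locLem} with $\eps=1/6$ and $r=3k$, for all $k$ in the range. This gives the first bound. Put $\zeta=k^{-1/3}+(k/s)^{1/2}$ and let $k\le k'\le2k$. The sides of the triangle $y_0,y_k,y_{k'}$, multiplied by $n(w/s)$, equal $k$, $k'$ and $k'-k$ up to $C\zeta k$. The law of cosines gives $|u_k-u_{k'}|^2\le C\zeta$ if $\zeta$ is small, and otherwise this bound is trivial. Now sum over dyadic scales.
\end{proof}

\subsection{Proof of Theorem \ref{buseThm}}
Let $d=2$, $X=X^{[a]}$ and $\tau=\tau(a)$. By the Borel--Cantelli lemma, Lemma~\ref{straightLem} almost surely holds for all large $k_0$. Hence, simultaneously for all unit vectors $u$ and all $y\in\CC$,
\begin{equation}\label{rayEq}
\text{every limit of geodesics from $y$ to nodes $z\to\infty u$ is a $u$-ray.}
\end{equation}
Subsequential limits exist because the graph is locally finite. The theorem will follow from two lemmas.

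\begin{lemma}\label{oscLem}
Almost surely, for every $e$-ray $\gamma$ and every $k$,
\begin{equation}\label{oscEq}
\liminf_{z\to\infty e}\big(\rho(\gamma_0,z)-\rho(\gamma_k,z)\big)\ge k-2.
\end{equation}
\end{lemma}

A node $y$ has a \emph{fork at distance $k$} if there are two $e$-rays from $y$ whose last common node is at hop distance $k$ from $y$.

\begin{lemma}\label{forkLem}
Almost surely, every node has forks at only finitely many distances.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{buseThm}]
\textbf{Part (i):} Existence follows from~\eqref{rayEq}. Suppose that $e$-rays $\gamma$ and $\gamma'$ share only finitely many nodes. For $v\in\CC$, the integers $\rho(v,\gamma'_t)-t$ are non-increasing in $t$ and bounded below. So they eventually equal some $\beta(v)$, and $\beta$ is $1$-Lipschitz for $\rho$. The sequence $\beta(\gamma_k)+k$ is non-decreasing, and at most $\beta(\gamma_0)+2$ by~\eqref{oscEq}. Hence it is constant from some $k_0$ on.

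Given $k\ge k_0$, choose $t$ with $\beta(\gamma_k)=\rho(\gamma_k,\gamma'_t)-t$. Follow $\gamma$ from $\gamma_{k_0}$ to $\gamma_k$, then a geodesic to $\gamma'_t$, and then $\gamma'$. Along this path $\beta$ drops by one at every hop, so the path is an $e$-ray. It shares only finitely many nodes with $\gamma$, one of which is $\gamma_k$. Thus $\gamma_{k_0}$ has a fork at distance at least $k-k_0$. As $k$ is arbitrary, this contradicts Lemma~\ref{forkLem}.

\textbf{Part (ii):} As above, $\rho(y,\gamma_t)-\rho(y',\gamma_t)$ converges along every $e$-ray $\gamma$. By (i) the limit does not depend on $\gamma$; call it $b_e(y,y')$. Let $z_i\to\infty e$. Every subsequence has a further subsequence along which geodesics from $y$ and from $y'$ to $z_i$ converge to two $e$-rays. For a common node $v$ of these rays, $\rho(y,z_i)-\rho(y',z_i)$ eventually equals $\rho(y,v)-\rho(y',v)$. By (i) we can take $v$ so far out that this is $b_e(y,y')$.

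\textbf{Part (iii):} The first hop $y'$ of an $e$-ray from $y$ has $b_e(y,y')=1$, so $\A_e$ is well defined. Since $b_e(y,\A_e^k(y))=k$, every initial piece of a trajectory extends to a geodesic to all $z$ far enough in direction $e$. By~\eqref{rayEq}, trajectories are $e$-rays. By (i) they meet, and then they coalesce.

Let $W$ be the stationary set of nodes that lie on infinitely many trajectories. Each node of $W$ has its successor in $W$ and at least one predecessor in $W$. By mass transport the mean number of such predecessors is one, so there is exactly one. Hence $W$ is a union of disjoint bi-infinite geodesics, and by coalescence there is at most one of them. By Lemma~\ref{homLem} it has $O(r)$ nodes in $B_r$. A stationary point process of density zero is empty, so $W=\emptyset$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{oscLem}]
For $y,y'\in\CC$ put $\varphi(z)=\rho(y,z)-\rho(y',z)$. By the triangle inequality, $\varphi\le\varphi(z)$ on every geodesic from $y$ to $z$, and $\varphi\ge\varphi(z)$ on every geodesic from $y'$ to $z$. For an integer $q$, call a direction $u$ \emph{exceptional} if both $\{\varphi\le q\}$ and $\{\varphi\ge q+3\}$ contain sequences $z\to\infty u$.

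Suppose that there are four exceptional directions $u_1,\dots,u_4$, in cyclic order. By~\eqref{rayEq} there are a $u_1$-ray and a $u_3$-ray from $y$ on which $\varphi\le q$, and a $u_2$-ray and a $u_4$-ray from $y'$ on which $\varphi\ge q+3$. These form two planar curves with interlaced directions at infinity, so the curves intersect. A point of intersection is within $1/2$ of a node of each curve. These two nodes are equal or adjacent, so their values of $\varphi$ differ by at most $2$, a contradiction.

Hence only countably many directions are exceptional for some $(y,y',q)$. By isotropy and Fubini's theorem, almost surely $e$ is not one of them. Take $y=\gamma_0$ and $y'=\gamma_k$. Then $\varphi=k$ on the tail of $\gamma$, and the choice $q=k-3$ gives~\eqref{oscEq}.
\end{proof}

The idea for Lemma~\ref{forkLem} is as follows. By~\eqref{oscEq}, a shortcut that saves three hops attracts \emph{all} $e$-rays from $y$. If it is placed before a fork at distance of order $m$, then the last node common to all these rays is also at distance of order $m$. But there is only one such node, so this can be the case on only boundedly many dyadic scales.

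\begin{proof}[Proof of Lemma \ref{forkLem}]
Call $v$ a \emph{neck} of $y\in\CC$ if every $e$-ray from $y$ passes through $v$. There is at most one neck at each hop distance from $y$. Let $N(y)\in[0,\infty]$ be the supremum of these distances. Fix $R$, and let $m$ run through the powers of $2$. Let $E_m$ be the event that some node in $B_R$ has a fork at a distance in $[m,2m)$, and put
\[Y_m=\#\{y\in\CC\cap B_R:\ m/(5\tau)\le N(y)<2m\}.\]
Each node is counted for boundedly many $m$, so $\sum_m\E Y_m<\infty$. By the Borel--Cantelli lemma it suffices to find events $G_m$, holding w.o.p., such that for large $m$,
\begin{equation}\label{goalEq}
\P(E_m\cap G_m)\le C\,\E Y_m.
\end{equation}

\textbf{Step 1: Places for a shortcut.} Take $L$ from Lemma~\ref{slackLem} and put $Q_w=B_{2L}(w)$ for $w\in\Z^2$. Let $G_m$ be the event that~\eqref{oscEq} holds, that Lemma~\ref{homLem} holds with $r=m$ and $\eps=1/6$, that Lemma~\ref{slackLem} holds for paths of $m/2$ hops, and that
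\begin{equation}\label{crowdEq}
\#\big(X\cap(Q_{w_0}\cup\dots\cup Q_{w_{m/2}})\big)\le C_1m
\end{equation}
for all sequences in $\Z^2$ with $w_0\in B_{R+1}$ and steps of sup-norm at most $2$. There are $O(5^m)$ such sequences, and each union has area $O(m)$. So for large $C_1$ the Poisson tail bound shows that $G_m$ holds w.o.p.

Given a constant $C_2$, call $w\in\Z^2$ \emph{usable} if $G_m$ occurs, $\#(X\cap Q_w)\le C_2$, and there exist
\begin{itemize}
\item two $e$-rays $\gamma,\tilde\gamma$ from a node $y\in B_R$, with last common node $\gamma_k$, where $m\le k<2m$;
\item a slack block of $\gamma$ starting at $\gamma_i$, where $m/4\le i\le m/2-L$ and $w$ is the lattice point nearest to $\gamma_i$.
\end{itemize}
On $E_m\cap G_m$, the ray $\gamma$ has at least $m/(6L)$ slack blocks in this range. A geodesic has at most eight nodes in a unit square, so these blocks give at least $m/(48L)$ lattice points. The discs $Q_w$ have bounded overlap. By~\eqref{crowdEq}, we can therefore fix $C_2$ so large that
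\begin{equation}\label{manyEq}
\text{on $E_m\cap G_m$ there are at least $cm$ usable points.}
\end{equation}

\textbf{Step 2: Resampling.} Fix $w$ and write $Q=Q_w$. Add to $X$ an independent Poisson process $S$ of intensity $a$ on $Q$, and then keep each point in $Q$ independently with probability $1/2$. The result $X'$ has the law of $X$. Let $\rho'$ be its hop distance.

Condition on $X$, and suppose that $w$ is usable, with $y,\gamma,\tilde\gamma,k,i$ as above. With probability at least $c$, the set $S$ is a shortcut for the block at $\gamma_i$. Let $\pi$ be a shortest path from $y$ to $\gamma_k$ in the Gilbert graph on $\{\gamma_0,\dots,\gamma_k\}\cup S$. Its number of hops satisfies $|\pi|\le k-3$, so it uses $S$. With conditional probability at least $2^{-C_2-L}$, the points kept in $Q$ are exactly those of $\pi$:
\begin{equation}\label{surgEq}
X'=(X\setminus Q)\cup(\pi\cap Q).
\end{equation}
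We assume this in Steps 3 and 4.

Call the part of $\pi$ from its first to its last node in $S$ the \emph{tunnel}. As $S$ is connected and $\pi$ is shortest, the tunnel has at most $L-4$ nodes. So all neighbors of its nodes lie in $Q$. Since $\pi$ has no chords, every tunnel node has degree two in $X'$. Thus a self-avoiding path in $X'$ with endpoints outside $Q$ either traverses the whole tunnel, or avoids $S$ and is a path in $X$.

By Lemma~\ref{homLem}, $\rho(\gamma_i,v)\le3L\tau+m^{2/3}$ for $v\in\CC\cap Q$, and $|y-\gamma_i|\ge(m/4-m^{2/3})/\tau$. For large $m$ it follows that
\begin{equation}\label{posEq}
\rho(y,v)\le 3m/5\ \text{ for }v\in\CC\cap Q,\qquad|y-v|\ge m/(5\tau)\ \text{ for }v\in Q.
\end{equation}
In particular, $y$ and the parts of $\gamma$ and $\tilde\gamma$ from $\gamma_k$ on lie outside $Q$.

\textbf{Step 3: The tunnel consists of necks.} Let $z\in\CC$ be far enough in direction $e$ that, by~\eqref{oscEq}, $\rho(y,z)\ge k-2+\rho(\gamma_k,z)$. Every node $v$ on an $X$-geodesic from $\gamma_k$ to $z$ then satisfies $\rho(y,v)\ge\rho(y,z)-\rho(v,z)\ge k-2$. By~\eqref{posEq} this geodesic avoids $Q$, so it survives in $X'$. Hence
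\[\rho'(y,z)\le k-3+\rho(\gamma_k,z)<\rho(y,z),\]
and every $X'$-geodesic from $y$ to $z$ traverses the tunnel. An $e$-ray of $X'$ from $y$ that avoided $S$ would be a path in $X$ containing such nodes $z$, which is impossible. So every tunnel node is a neck of $y$ in $X'$. By~\eqref{posEq}, $N(y)\ge m/(5\tau)$ in $X'$.

\textbf{Step 4: The fork survives.} Let $\gamma_p$ and $\gamma_q$ be the nodes of $\pi$ just before and just after the tunnel, and let $\pi$ have $h$ hops between them. By minimality of $\pi$, we have $|\pi|=p+h+k-q$. Since $|\pi|<k$, it follows that $p<q$.

Let $z$ be $\gamma_t$ or $\tilde\gamma_t$ with $t$ large. By Step 3, an $X'$-geodesic from $y$ to $z$ passes once between $\gamma_p$ and $\gamma_q$ through the tunnel, and otherwise runs in $X$. Also $\rho(\gamma_j,z)\ge t-j$ for all $j$. According to the direction in which the tunnel is used, the geodesic has at least $p+h+t-q$ or at least $q+h+t-p$ hops. In both cases $\rho'(y,z)\ge|\pi|+t-k$. Therefore $\pi$ followed by the rest of $\gamma$, and $\pi$ followed by the rest of $\tilde\gamma$, are both $e$-rays of $X'$. They have no common node after $\gamma_k$, so $N(y)\le|\pi|<2m$ in $X'$.

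\textbf{Step 5: Counting.} Let $F_w$ be the event that some node counted in $Y_m$ has a neck in $Q_w$. Since $X'$ has the law of $X$, Steps 2--4 give $\P(F_w)\ge c\,\P(w\text{ is usable})$. A node counted in $Y_m$ has at most $2m$ necks, and each lies in boundedly many discs $Q_w$. With~\eqref{manyEq} we obtain
\[cm\,\P(E_m\cap G_m)\le\sum_w\P(w\text{ is usable})\le C\sum_w\P(F_w)\le Cm\,\E Y_m,\]
which is~\eqref{goalEq}.
\end{proof}

\subsection{Proof of Theorem \ref{linkThm}}
\begin{proof}[Proof of Theorem \ref{linkThm}]
\textbf{Part (i):} Fix $R$. For $y\in\CC_s\cap B_{R+1}(w_s)$, let $y_k=\A^k(y)$, and let $u_k$ be the direction of $y_k-y$. Take $k'=\lfloor\delta s\rfloor$ with $\delta$ small. By Theorem~\ref{routeThm}(i) and Lemma~\ref{straightLem}, with probability tending to one, all such $y$ satisfy
\[U(y_{k'}/s)=U(x)-\delta+o(1),\qquad n(x)\,|y_{k'}/s-x|=\delta+O(\delta^{3/2})+o(1).\]
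As $U$ is differentiable at $x$, it follows that $\langle\nabla U(x),u_{k'}\rangle\to-n(x)$ when $s\to\infty$ and then $\delta\to0$. Since $|\nabla U(x)|\le n(x)$, we conclude that $e=e(x)$ is a unit vector and that $u_{k'}\to e$. Lemma~\ref{straightLem} carries this down to a bounded scale. Given $\alpha,\eps>0$, for every large fixed $k$ and all large $s$, with probability at least $1-\eps$,
\begin{equation}\label{dirEq}
|u_k-e|\le\alpha/2\ \text{ and }\ |y_k-y|\ge ck\quad\text{for all }y\in\CC_s\cap B_{R+1}(w_s).
\end{equation}

Now shift $w_s$ to the origin. Couple $X^{(s)}$ with $X=X^{[\la(x)]}$ so that they agree on any fixed ball with probability tending to one. By Lemma~\ref{connLem}(ii), the same is true of $\CC_s$ and $\CC$. It is also true of the hop distances between nodes of $\CC$ in a fixed ball, because these are finite and hence determined in a finite region.

By Theorem~\ref{buseThm}(ii), there are $\alpha$ and $K$ such that, with probability at least $1-\eps$, in $X$,
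\[\rho(y',z)-\rho(y,z)=b_e(y',y)\]
for all $y,y'\in\CC\cap B_{R+1}$ and all $z\in\CC$ with $|z|\ge K$ and $|\hat z-e|\le\alpha$. By~\eqref{dirEq} this applies to $z=y_k$, if $k$ is large and fixed. Moreover, $y_k$ lies on a geodesic of $X^{(s)}$ from $y$ to the sink. So for large $s$, with probability at least $1-3\eps$, in $X^{(s)}$,
\[\rho(y',o_s)-\rho(y,o_s)\le\rho(y',y_k)-\rho(y,y_k)=b_e(y',y)\quad\text{for all }y,y'\in\CC\cap B_{R+1}.\]
Exchanging $y$ and $y'$ gives equality. Thus $\A$ and $\A_e$ choose from the same candidates at every node in $B_R$, and they agree there.

\textbf{Part (ii):} Cut $I_s(x)$ into arcs of unit length and one remainder. The arcs lie within $o(s)$ of $sx$, and after translation they converge uniformly to a unit segment with normal $\hat x$. The number of links meeting an arc is dominated by a Poisson variable of bounded mean. Since (i) holds for every sequence $w_s$, its expectation converges, uniformly over the arcs, to the expected number of links of $\A_e$ meeting that segment. By stationarity and the Mecke formula, this is $\la_\A(x)$. Almost surely no link of $X$ is orthogonal to $\hat x$. Hence $\la_\A(x)>0$, and the expected number of links that meet both a given arc and another one tends to zero. Summing over the arcs completes the proof.
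\end{proof}

\section{Proofs of Lemmas \ref{connLem}--\ref{slackLem} and Proposition \ref{progProp}}\label{auxSec}

The methods in this section are known. For fixed intensity, estimates like Lemma~\ref{homLem} appear in~\cite{dLV}, and continuity of $\tau$ is due to Dubin and Gorski, see~\cite{DGM}. We give proofs because we need uniformity in the intensity and a modulus of continuity. The penalized distance below follows an idea of~\cite{GM}, the use of isotropy follows~\cite{HN}, and strict monotonicity is in the spirit of~\cite{BK}.

\begin{proof}[Proof of Lemma \ref{connLem}]
Let $H(v,\ell)$ be the event that $B_\ell(v)$ contains a $2\ell$-long node, and that any two $\ell$-long nodes in $B_{4\ell}(v)$ are connected inside $B_{10\ell}(v)$. We claim that there is $\delta_0>0$ such that $H(v,\ell)$ holds w.o.p.\ as $\ell\to\infty$, uniformly over intensities in $[\la_{\min},\la_{\max}]$ that oscillate by at most $\delta_0$ on $B_{10\ell}(v)$. By compactness it is enough to treat intensities uniformly close to a fixed $a$.

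We use the following consequence of~\cite[Proposition 10.13]{P}. For fixed $0<\alpha<1$, with probability tending to one as $D\to\infty$, the Gilbert graph of $X^{[a]}$ in a cube of side $D$ has exactly one component of diameter at least $\alpha D$. Call $z\in\Z^d$ \emph{good} if the cube of side $D$ centered at $Dz$ contains a path of diameter at least $D/2$, and all paths of diameter at least $D/2$ in the concentric cube of side $5D$ are connected within that cube. Fix $D$ so that sites are good with probability close to one. The event is local, so this remains true for intensities close to $a$.

By~\cite{LSS}, the good sites then dominate independent site percolation with parameter close to one. Put $u=\ell/D$. By the Peierls argument, w.o.p.\ all $*$-connected sets of bad sites meeting $B_{9u}(v/D)$ have diameter at most $u/100$. On this event, some connected set of good sites in $B_{9u}(v/D)$ meets every $*$-connected set in $B_{7u}(v/D)$ of diameter at least $u/2$. The paths of neighboring good sites are connected to each other, and to every path of diameter at least $\ell$ that visits one of their small cubes. This proves the claim.

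Take a union bound over $v\in\Z^d\cap B_{2r^2}(w)$. For $X^{[a]}$ we may use all the scales $2^j\ell$, $j\ge-1$. The long nodes found at successive scales are connected, so they lie in $\CC$. This gives (i) and (ii). The process $X^{(s)}$ contains a copy of $X^{[\la_{\min}]}$, which gives (i). The claim applies to it at scale $\ell$, because $\ell/s\to0$, and together with (i) it gives (ii). For (iii), chain the events $H(v,\ell)$ along $[y,z]$ with spacing about $\ell$. A shortest path inside a ball of radius $10\ell$ has at most $C\ell^d$ hops.
\end{proof}

\begin{proof}[Proof of Lemma \ref{slackLem}]
Call a hop \emph{stretched} if it is longer than $1-\alpha$, and let $\kappa_d$ be the volume of $B_1$. By the Mecke formula, the expected number of the paths in question with at least $m/20$ stretched hops is at most $Cm^d(2a\kappa_d)^m(d\alpha)^{m/20}$. This decays exponentially if $\alpha$ is small. For $L\ge8/\alpha$, a block that is not slack has at least $L/2$ stretched hops.
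\end{proof}

\begin{proof}[Proof of Lemma \ref{homLem}]
Let $\eps'>0$ be much smaller than $\eps$, and put $\ell=r^{\eps'}$ and $M=\ell^{d+1}$. For $y,z\in\R^d$, let $T(y,z)$ be the least cost of a finite chain of points from $y$ to $z$. A step between adjacent nodes costs $1$. Any other step, of length $h$, is a \emph{jump} and costs $M(1+h)$. Then $T$ is a metric, it decreases when nodes are added, and $|y-z|\le T(y,z)\le M(1+|y-z|)$. Optimal chains between points of $B_{2r}$ stay in $B_{r^2}$.

On the event of Lemma~\ref{connLem}, $T=\rho$ on $\CC\cap B_{2r}$. Indeed, suppose that an optimal chain makes $j\ge1$ jumps of total length $h$ between successive visits $v,v'$ to $\CC$. Between these jumps it uses nodes that are not $\ell$-long, so $|v-v'|\le h+j\ell$. Then $\rho(v,v')\le C\ell^d(h+j)<M(h+j)$, contradicting optimality.

\textbf{Concentration:} We use Talagrand's convex distance inequality~\cite{T} in the following form. Let $F$ be a function of independent variables. Suppose that for each $\omega$ there is a nonnegative vector $\alpha(\omega)$ of Euclidean norm at most $A$ with $F(\omega')\le F(\omega)+\sum_{i:\omega_i\ne\omega'_i}\alpha_i(\omega)$ for all $\omega'$. Then $F$ deviates from its median by $t$ or more with probability at most $4\exp(-t^2/(4A^2))$.

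Take as variables the configurations in unit cubes, and let $y,z\in B_r$. An optimal chain has at most $CMr$ steps, and at most $C$ nodes in each cube. Losing one of these nodes turns at most two hops into jumps of cost at most $2M$. So we may take $A^2=CM^3r$, and w.o.p.\ $T(y,z)$ is within $M^2\sqrt r$ of its median. By isotropy this median depends only on $|y-z|$.

Let $[y]$ be the node of $\CC$ nearest to $y$. Let $m(t)$ be the smallest median of $\rho([o],[te_1])$, which does not depend on $r$. Moving an endpoint by $O(\ell)$ changes $T$ by $O(M\ell)$. So a union bound over lattice points shows that w.o.p.
\begin{equation}\label{medEq}
\big|\rho([y],[z])-m(|y-z|)\big|+\big|T(y,z)-m(|y-z|)\big|\le CM^2\sqrt r\quad\text{for all }y,z\in B_r.
\end{equation}
It also follows that on $[0,2r]$ the function $m$ changes by at most $CM^2\sqrt r$ over intervals of length $3\ell$.

\textbf{The median:} Let $t,t'>2\ell$ with $t+t'=r/2$, and put $z=(t+t')e_1$. On a geodesic from $[o]$ to $[z]$, let $v$ be the first node with $|v|\ge t-1$, and let $v'$ be the last node with $|v'-z|\ge t'$. As $|v-z|\ge t'$, the node $v'$ does not come before $v$. Hence
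\[\rho([o],v)+\rho(v',[z])\le\rho([o],[z])\le\rho([o],[te_1])+\rho([te_1],[z]).\]
Since~\eqref{medEq} has positive probability, we conclude that
\[|m(t+t')-m(t)-m(t')|\le C(1+t+t')^{1/2+\eps/2}.\]
The same bound holds if $t$ or $t'$ is at most $2\ell$, by the remark after~\eqref{medEq}. It holds for bounded $t+t'$ because $m$ is locally bounded, uniformly in $a$, by Lemma~\ref{connLem}. We may assume $\eps<1/2$. Then $\lim_j2^{-j}m(2^jt)$ exists and differs from $m(t)$ by at most $C(1+t)^{1/2+\eps/2}$. The limit is additive and locally bounded, so it equals $\tau(a)t$ for a constant $\tau(a)\ge1$. With~\eqref{medEq} this proves the estimate.

\textbf{Dependence on $a$:} Monotonicity of $T$ shows that $\tau$ is non-increasing. Obtain $X^{[(1-\delta)a]}$ by thinning $X^{[a]}$. With probability at least $1/3$, a geodesic from $[o]$ to $[re_1]$ loses at most $C\delta r$ nodes. Using it as a chain for $T$ gives
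\[\tau((1-\delta)a)\le\tau(a)+C\delta M+Cr^{-1/2+\eps}.\]
The choice $r=\delta^{-2}$ gives H\"older continuity of order $1-2\eps$.

Finally, let $a'>a$. By Lemma~\ref{slackLem}, the same geodesic w.o.p.\ has at least $cr$ slack blocks. An independent Poisson process of intensity $a'-a$ contains a shortcut for each of them with probability at least $c$. With probability bounded away from zero it therefore does so for a fixed positive fraction of them, and saves $cr$ hops. Hence $\tau(a')<\tau(a)$. As this holds for all $a'>a>\la_c$, it also gives $\tau>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{progProp}]
Let $\alpha>0$ be small and $a'>a$ large. Choose a smooth $\la$ with values in $[a,a']$ that equals $a$ within distance $\alpha$ of the segment $[e_1/3,2e_1/3]$, and equals $a'$ beyond distance $2\alpha$. Consider a path from $B_1(se_1)$ to $o$ that stays within $\alpha s/2$ of the axis. It crosses the middle third inside the region of intensity $a$. By Lemmas~\ref{connLem} and~\ref{homLem}, w.o.p.\ every such path has at least $(2+\tau(a))s/3-o(s)$ hops.

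We build a cheaper admissible path through the corner $s(e_1/2+10\alpha e_2)$. Write each of the two segments, from $se_1$ to the corner and from the corner to $o$, as $[p,p+Nu]$ with $N$ even and $1-4\alpha\le|u|\le1-3\alpha$. Let $u^\perp$ be a unit normal to $u$ in the $(e_1,e_2)$-plane. Place balls of radius $\alpha/2$ at the points
\[p+iu+j\alpha u^\perp,\qquad i+j\text{ even},\quad|j|\le\min(i,N-i).\]
For each segment these balls are disjoint and lie in the region of intensity $a'$. Nodes in the balls $(i,j)$ and $(i+1,j\pm1)$ are adjacent. If $a'$ is large, each ball is occupied with probability close to one. The contour argument for oriented percolation~\cite{D} then gives a path of occupied balls from $(0,0)$ to $(N,0)$ with probability at least $3/4$, uniformly in $N$.

With probability at least $1/2$ we thus obtain a path from a node $y\in B_1(se_1)$ to $o$ with at most $(1+C\alpha)s$ hops. Its hops have directions within $C\alpha$ of $-e_1$. Its nodes other than $o$ have norm at least $1-C\alpha$ and directions within $C\alpha$ of $e_1$. So the path is admissible. Since $\tau(a)>1$, we can choose $\alpha$ with $1+C\alpha<(2+\tau(a))/3$. Then every shortest admissible path from $y$ leaves the $\alpha s/2$-neighborhood of the axis, and $\delta=\alpha/3$ has the required property.
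\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} D.~Ahlberg and C.~Hoffman. Random coalescing geodesics in first-passage percolation. arXiv:1609.02447.
\bibitem{AB} S.~Armstrong and A.~Bou-Rabee. Fluctuation bounds for rotationally invariant first-passage percolation. arXiv:2610.42124.
\bibitem{BSS} R.~Basu, V.~Sidoravicius and A.~Sly. Rotationally invariant first passage percolation: Breaking the $n/\log n$ variance barrier. arXiv:2604.01214.
\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities for the time constant in first-passage percolation. \emph{Ann. Appl. Probab.} 3, 1993.
\bibitem{DH} M.~Damron and J.~Hanson. Busemann functions and infinite geodesics in two-dimensional first-passage percolation. \emph{Comm. Math. Phys.} 325, 2014.
\bibitem{DGM} K.~Dubin, C.~Gorski and M.~Michelen. The geometry of the giant component of random geometric graphs. arXiv:2606.01627.
\bibitem{D} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12, 1984.
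\bibitem{FM} M.~Feldman and R.~J.~McCann. Uniqueness and transport density in Monge's mass transportation problem. \emph{Calc. Var. Partial Differential Equations} 15, 2002.
\bibitem{GM} O.~Garet and R.~Marchand. Moderate deviations for the chemical distance in Bernoulli percolation. \emph{ALEA} 7, 2010.
\bibitem{HJKP} C.~Hirsch, B.~Jahnel, P.~Keeler and R.~Patterson. Traffic flow densities in large transport networks. \emph{Adv. in Appl. Probab.} 49, 2017.
\bibitem{HN} C.~D.~Howard and C.~M.~Newman. Geodesics and spanning trees for Euclidean first-passage percolation. \emph{Ann. Probab.} 29, 2001.
\bibitem{HDH} S.~J.~Hwang, S.~B.~Damelin and A.~O.~Hero. Shortest path through random points. \emph{Ann. Appl. Probab.} 26, 2016.
\bibitem{J} P.~Jacquet. Geometry of information propagation in massively dense ad hoc networks. \emph{Proc. ACM MobiHoc}, 2004.
\bibitem{LN} C.~Licea and C.~M.~Newman. Geodesics in two-dimensional first-passage percolation. \emph{Ann. Probab.} 24, 1996.
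\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey. Domination by product measures. \emph{Ann. Probab.} 25, 1997.
\bibitem{dLV} L.~R.~de Lima and D.~Valesin. Speed of convergence and moderate deviations of FPP on random geometric graphs. arXiv:2411.02046.
\bibitem{N} C.~M.~Newman. A surface view of first-passage percolation. \emph{Proc. ICM (Z\"urich, 1994)}. Birkh\"auser, 1995.
\bibitem{P} M.~D.~Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.
\bibitem{T} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 1995.
\bibitem{YCG} C.-L.~Yao, G.~Chen and T.-D.~Guo. Large deviations for the graph distance in supercritical continuum percolation. \emph{J. Appl. Probab.} 48, 2011.
\end{thebibliography}
\end{document}
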